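# Large constant mean curvature spheres in Sol₃ are isoperimetric

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathrm{Sol}_3$ be $\mathbb R^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. Let $I(\mathcal V)$ be its isoperimetric profile, the least area enclosing volume $\mathcal V$. Uniqueness always means uniqueness up to left translations.

**Previous results.** Daniel and Mira [DM] proved that for $H>1/\sqrt3$ there is a unique immersed sphere $S_H$ of constant mean curvature $H$. It is embedded, has index one, and is the only closed embedded surface of constant mean curvature $H$. Meeks [Me] extended this to all $H>0$. Meeks, Mira, Pérez and Ros [MMPR2] then classified constant mean curvature spheres in all homogeneous three-manifolds.

What remains of the conjecture in [DM, §6] is that the ball $\Omega_H$ bounded by $S_H$ is isoperimetric. Uniqueness of the isoperimetric region of each volume is also conjectured in [MMPR1]. The corresponding problem in $\mathrm{Nil}_3$ was recently solved by Espinar and Mira [EM]. In $\mathrm{Sol}_3$, where the spheres are not explicit, the best results I know of are these.

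- $\Omega_H$ is isoperimetric for all sufficiently large $H$, with no explicit threshold (see [Na], [MMPR2]).
- $\Omega_H$ is isoperimetric for some unspecified values of $H$ tending to $0$ [DM]. The mean curvature of isoperimetric regions tends to $0$ as their volume tends to infinity [MMPR1].
- For large $\mathcal V$, $I(\mathcal V)$ lies between two constant multiples of $\mathcal V/\log\mathcal V$ (Pittet [Pi]).

**New results.** Write $A(H)$ for the area of $S_H$ and $V(H)$ for the volume of $\Omega_H$. Call $S_H$ *strictly stable* if its second variation is positive on all mean-zero functions except the normal components of Killing fields.

**Theorem A.** *There is $H_0>0$ such that, for every $H\in(0,H_0]\cup[5,\infty)$, the sphere $S_H$ is strictly stable and $\Omega_H$ is the unique isoperimetric region of volume $V(H)$. Moreover, the isoperimetric region of volume $\mathcal V$ is unique for all but finitely many $\mathcal V>0$.*

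**Theorem B.** *Put*
$$P=P(H)=\frac1{2H}\int_0^{\pi/2}e^{\cos\theta/(2H)}\cos\theta\,d\theta .$$
*As $H\to0$,*
$$A(H)-2HV(H)=8eHP^2+O(P),\qquad V(H)\sim\frac{\pi e^{1+1/H}}{H^2}.$$
*As $\mathcal V\to\infty$,*
$$I(\mathcal V)=\frac{2\mathcal V}{\log\mathcal V-2\log\log\mathcal V-\log\pi-2+o(1)}.$$

The conjecture is not settled here for $H_0<H<5$, and I do not compute $H_0$.

**Method.** The main task is to show that $V'(H)<0$ for small $H$, where $S_H$ is exponentially large and far from round. Lelieuvre's formula from affine geometry, applied to the Jacobi functions of $S_H$, produces a convex body in Euclidean space. The second variation of $S_H$ becomes the Brunn–Minkowski quadratic form of that body. The Reilly formula method of Kolesnikov and Milman [KM1, KM2] then gives a coercivity estimate uniform in $H$. We use it to compare $\partial_HS_H$ with an anisotropic dilation. Dilations as test functions appear in [BdC] and [EM].

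We write $\lesssim$ for an inequality up to a constant independent of $H$, and $\asymp$ when it holds in both directions. Unmarked integrals are over $S=S_H$, with respect to area.

## 2. Preliminaries

Let $E_1=e^{-z}\partial_x$, $E_2=e^z\partial_y$, $E_3=\partial_z$. Let $N=\sum N_iE_i$ be the outward unit normal and $B=\nabla N$ the shape operator, so that $\operatorname{tr}B=2H$. Put $n=N_3$. The Jacobi operator and its quadratic form are
$$L=\Delta+q,\qquad q=|B|^2-2n^2,\qquad Q(u)=-\int uLu .$$
The Killing fields $\partial_x$, $\partial_y$, $\partial_z-x\partial_x+y\partial_y$ give a map $f=(f_1,f_2,f_3)$ with $Lf=0$, where
$$f_1=e^zN_1,\qquad f_2=e^{-z}N_2,\qquad f_3=n-xf_1+yf_2 .$$
The isotropy group $\Gamma$ of the origin is generated by $(x,y,z)\mapsto(-x,y,z)$ and $\sigma(x,y,z)=(y,-x,-z)$. It consists of eight orthogonal matrices and fixes no nonzero vector.

We use the following published facts.

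**(S)** ([DM, §§4–5], [Me], [MMPR2, Theorem 1.2].) Centred at the origin, the spheres $S_H$, $H>0$, form a real analytic family of embedded $\Gamma$-invariant spheres of index one. On each of them:

- $f_1,f_2,f_3$ form a basis of $\ker L$, and no nonzero element of $\ker L$ vanishes at a point together with its gradient;
- $(N_1,N_2,N_3):S\to\mathbb S^2$ is a diffeomorphism;
- $S$ is a symmetric bigraph in the $x$ and $y$ directions, and $N_1,N_2$ have the signs of $x,y$;
- $|B|^2<4H^2+4H+2$.

**(I)** ([DM, §2.2], [Me], [MMPR1, §2.1], [Pi].) Isoperimetric regions exist for every volume, and each is a translate of some $\Omega_H$. The profile $I$ is continuous and has one-sided derivatives. Both $\frac12I'_\pm(\mathcal V)$ are mean curvatures of isoperimetric regions of volume $\mathcal V$. Also $I\sim(36\pi\mathcal V^2)^{1/3}$ at $0$, and $I=o(\mathcal V)$ at infinity.

Define
$$F=A-2HV,\qquad h=\max_Sz,\qquad a=\max_Sx=\max_Sy,\qquad \zeta=2Hz-n .$$
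Let $v$ be $-\frac12$ times the normal speed of the family $H\mapsto S_H$. Then $v$ is $\Gamma$-invariant, and the variation formulas give
$$Lv=1,\qquad V'=-2\int v,\qquad A'=2HV',\qquad F'=-2V. \tag{1}$$

A *gap* is an interval $[H_-,H_+]$, with $H_-<H_+$, such that $\Omega_{H_-}$ and $\Omega_{H_+}$ are isoperimetric and have the same volume.

**Lemma 1.** *(a) If $V'(H)<0$, then $S_H$ is strictly stable.*

*(b) If $H$ lies in no gap, then $\Omega_H$ is the unique isoperimetric region of its volume, and $F(H)=\max_{\mathcal V}\,(I(\mathcal V)-2H\mathcal V)$.*

*Proof.* (a) This is the standard criterion of [Ko]. We have $Q(v)<0$, and every $u$ with $\int u=0$ is $Q$-orthogonal to $v$. Index one gives $Q(u)\ge0$. If $Q(u)=0$, then $Lu$ is constant. The constant is zero because $\int vLu=\int u=0$.

(b) By (I), the maximum is attained at some $\mathcal V>0$, and there $I'_+\le2H\le I'_-$. As $H$ lies in no gap, both inequalities are equalities. So $\Omega_H$ is isoperimetric of volume $\mathcal V$. A second minimizer would give a gap with endpoint $H$. ∎

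**Lemma 2.** *Let $R=N\times\cdot$ be rotation by a right angle on $S$. Then*
$$F=\int N_1^2=\int N_2^2=\int\zeta n,\qquad 2F\le A\le(3+2h)F, \tag{2}$$
$$R\nabla\zeta=f_2\nabla f_1-f_1\nabla f_2, \tag{3}$$
$$(2h+3)V-2H\int v=2\int(h+z)\,\langle\nabla x,\;v\nabla f_1-f_1\nabla v\rangle. \tag{4}$$

*Proof.* The volume form is $dx\,dy\,dz$, so $\int xf_1=\int yf_2=\int zn=V$. The first variation of area along $x\partial_x$, $y\partial_y$ and $z\partial_z$ gives
$$2HV=\int(1-N_1^2)=\int(1-N_2^2)=\int\big(1-n^2+z(N_2^2-N_1^2)\big).$$
Since $N_1^2+N_2^2+n^2=1$, this yields (2).

Let $e_i$ be the tangential part of $E_i$. The nonzero covariant derivatives of the frame are $\nabla_{E_1}E_1=-E_3$, $\nabla_{E_2}E_2=E_3$, $\nabla_{E_1}E_3=E_1$ and $\nabla_{E_2}E_3=-E_2$. Hence
$$\nabla N_1=Be_1-ne_1,\quad \nabla N_2=Be_2+ne_2,\quad \nabla n=Be_3+N_1e_1-N_2e_2 .$$
Thus $\nabla\zeta=(2H-B)e_3-N_1e_1+N_2e_2$. Using $R(2H-B)=BR$, both sides of (3) equal
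$$B(N_2e_1-N_1e_2)-n(N_1e_2+N_2e_1)+2N_1N_2e_3 .$$

For (4), put $\omega_1=\nabla x+x\nabla z$, $\omega_2=\nabla y-y\nabla z$ and $\omega_3=\nabla z$. Substitution gives
$$\sum f_i\omega_i=\sum N_ie_i=0,\qquad \sum\langle\omega_i,\nabla f_i\rangle=\sum\langle e_i,\nabla N_i\rangle=2H .$$
Let $Y=\big((h+1+z)x,\,(h+1-z)y,\,z\big)$ and
$$u_*=\sum Y_if_i=(h+1)(xf_1+yf_2)+zn .$$
Then $\int u_*=(2h+3)V$, and $\nabla Y=\omega+\big((h+z)\nabla x,\,(h-z)\nabla y,\,0\big)$. Since $L(Y_if_i)=\operatorname{div}(f_i\nabla Y_i)+\langle\nabla Y_i,\nabla f_i\rangle$, we get
$$\begin{aligned}Lu_*-2H={}&\operatorname{div}\big((h+z)f_1\nabla x\big)+(h+z)\langle\nabla x,\nabla f_1\rangle\\&+\operatorname{div}\big((h-z)f_2\nabla y\big)+(h-z)\langle\nabla y,\nabla f_2\rangle .\end{aligned}$$
Multiply by $v$ and integrate by parts. The two lines contribute equally, because $\sigma$ exchanges them. This proves (4). ∎

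## 3. A convex body attached to $S_H$

This section applies to every $H>0$. Products of $\mathbb R^3$-valued functions are Euclidean.

**Lemma 3.** *There is a $\Gamma$-equivariant diffeomorphism $K$ from $S$ onto the boundary of a smooth strictly convex body $\mathcal K\subset\mathbb R^3$, with outward normal $f/|f|$, such that*
$$\langle dK,f\rangle=0,\qquad\langle dK(\tau),df(\tau')\rangle=J\langle\tau,\tau'\rangle . \tag{5}$$
*Here $J=|\det(f,df(\tau_1),df(\tau_2))|>0$ for an orthonormal tangent basis $\tau_1,\tau_2$. The area element of $\partial\mathcal K$ is $J|f|\,dA$, and $K_3=\pm\zeta$.*

*Proof.* By (S), $J$ never vanishes. Use conformal coordinates oriented so that $D=\det(f,\partial_1f,\partial_2f)>0$. The equations
$$\partial_1K=\partial_2f\times f,\qquad \partial_2K=f\times\partial_1f$$
are independent of the coordinates. They are compatible because $\Delta f$ is parallel to $f$. As $S$ is simply connected, they have a global solution. It satisfies (5) and $\partial_1K\times\partial_2K=Df$.

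So $K$ is an immersion with normal $f/|f|$ and positive definite second fundamental form. By Hadamard's theorem it is an embedding onto the boundary of a convex body. Place the barycentre of this body at $0$.

One checks on the generators that $f\circ\gamma=\gamma f$ for $\gamma\in\Gamma$. Since (5) determines $dK$, the difference $K\circ\gamma-\gamma K$ is constant, and it vanishes by the choice of barycentre. Finally, (3) gives $dK_3=\pm d\zeta$, and both $K_3$ and $\zeta$ are odd under $\sigma$. ∎

By (S), the meridian $S\cap\{y=0,\ x\ge0\}$ is a graph $x=X(z)$ over $[-h,h]$, with $X(\pm h)=0$ and $\max X=a$. Along it $n$ increases from $-1$ to $1$, and
$$X'=-\frac{e^{-z}n}{\sqrt{1-n^2}} . \tag{6}$$
Put $\zeta_0=2Hh-1$ and $\kappa=\max K_1$.

**Lemma 4.** *We have $\zeta_0>0$ and $|\zeta|\le\zeta_0$ on $S$. Along the open meridian $0<n'<2H$, and*
$$H\int_{-h}^hX\,dz>a,\qquad \int_{-h}^h|X+X'|\,(2H-n')\,dz\le4\kappa . \tag{7}$$

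*Proof.* The tangential part of $\partial_y$ has divergence $-2Hf_2$. Integrating over $S\cap\{y\ge0\}$ gives
$$2H\int_{-h}^hX\,dz=\int_{-h}^h\sqrt{X'^2+e^{-2z}}\,dz>2a .$$
This is the first inequality in (7), and it implies $2Hh>1$. The extrema of $K_3$ occur where $f_1=f_2=0$, that is, at the poles $(0,0,\pm h)$. Hence $|\zeta|\le\zeta_0$.

On the meridian, $K_2=f_2=0$ and $f_3/f_1=-(X+X')$. So (5) gives $K_1'=(X+X')K_3'$. Since $K$ is an immersion, $\zeta'=2H-n'$ never vanishes. It is positive because $\zeta$ goes from $-\zeta_0$ to $\zeta_0$. Also $n'>0$ by (S). The last integral in (7) is the variation of $K_1$ along an arc of the convex curve $\partial\mathcal K\cap\{K_2=0\}$, so it is at most $4\kappa$. ∎

We now normalize the body. Put
$$\tilde f=\zeta_0^{-1/2}\Big(f_1,\,f_2,\,\frac{\zeta_0}\kappa f_3\Big),\qquad \tilde K=\Big(\frac{K_1}\kappa,\,\frac{K_2}\kappa,\,\frac{K_3}{\zeta_0}\Big),\qquad \rho=|\tilde f|,\qquad \xi=\tilde f/\rho .$$
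The pair $(\tilde f,\tilde K)$ satisfies (5) with the corresponding determinant $\tilde J$. The new body $\tilde{\mathcal K}$ has outward normal $\xi$ and area element $d\Sigma=\tilde J\rho\,dA$.

This body is $\Gamma$-invariant and lies in $[-1,1]^3$. It contains $(0,0,\pm1)$ and a point $(1,0,t)$ with $|t|\le1$. Hence it contains $(\pm\frac12,0,0)$ and $(0,\pm\frac12,0)$. So **it lies between the balls of radii $1/3$ and $2$ about the origin, for every $H$**.

The equation $L\tilde f=0$ gives
$$L\rho=\rho|\nabla\xi|^2,\qquad\operatorname{div}(\rho^2\nabla\xi)=-\rho^2|\nabla\xi|^2\xi . \tag{8}$$
For $u=\rho\psi$ we therefore have $Q(u)=\int\rho^2(|\nabla\psi|^2-\psi^2|\nabla\xi|^2)$. Define
$$\|u\|^2=\int\rho^2\big(|\nabla\psi|^2+\psi^2|\nabla\xi|^2\big).$$

**Lemma 5.** *With absolute constants,*
$$\|v\|^2\lesssim\Big(\int\rho\Big)^2+\max\Big(0,-\int v\Big), \tag{9}$$
*and, for $u=\rho\psi$ and $0<\varepsilon\le\frac12$,*
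$$\int\frac{\rho^2\psi^2|\nabla\xi_1|^2}{|\xi_1|+\varepsilon}\lesssim\log(1/\varepsilon)\,\|u\|^2 . \tag{10}$$

*Proof.* Let $s=\langle\tilde K,\xi\rangle\in[\frac13,2]$ and $k=\rho s$. By (5), $Lk=2\tilde J$ and $|\nabla s|\le2|\nabla\xi|$. In particular $\int kLk=2\int s\,d\Sigma\asymp1$.

*Step 1.* Let $u=\rho\psi$ be $\Gamma$-invariant with $\int uLk=0$, that is, $\int\psi\,d\Sigma=0$. We claim that
$$\int\psi^2d\Sigma\lesssim Q(u). \tag{11}$$
By (5), the second fundamental form $\mathrm{II}$ of $\partial\tilde{\mathcal K}$ is $\tilde J/\rho$ times the metric of $S$. Also $\sum_i\mathrm{II}^{-1}(d\xi_i,d\xi_i)$ is the sum $\mathcal H$ of its principal curvatures. Hence
$$Q(u)=\int\big(\mathrm{II}^{-1}(d\psi,d\psi)-\mathcal H\psi^2\big)\,d\Sigma .$$
Let $\phi$ be harmonic in $\tilde{\mathcal K}$, with mean zero and normal derivative $\psi$. Reilly's formula, with $\nabla^\partial$ the gradient on $\partial\tilde{\mathcal K}$, gives
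$$-\int_{\tilde{\mathcal K}}|D^2\phi|^2=\int\Big(\mathcal H\psi^2-2\,d\psi(\nabla^\partial\phi)+\mathrm{II}(\nabla^\partial\phi,\nabla^\partial\phi)\Big)d\Sigma\ \ge\ -Q(u).$$
The function $\phi$ is $\Gamma$-invariant, so $D\phi$ has mean zero. The Poincaré inequality for convex domains of diameter at most $4$ gives $\int_{\tilde{\mathcal K}}|D\phi|^2\lesssim Q(u)$. Apply the divergence theorem to $|D\phi|^2$ times the position vector:
$$\frac13\int\psi^2d\Sigma\le\int s|D\phi|^2d\Sigma\le\int_{\tilde{\mathcal K}}\big(3|D\phi|^2+4|D\phi||D^2\phi|\big)\lesssim Q(u).$$
This proves (11).

*Step 2.* For any $u=k\chi$,
$$\int k^2|\nabla\chi|^2=Q(u)+2\int s\chi^2d\Sigma . \tag{12}$$
By (8), $\operatorname{div}(\rho^2\nabla s)=\rho Lk-kL\rho=2\rho\tilde J-s\rho^2|\nabla\xi|^2$. Multiplying by $\chi^2$ and integrating gives
$$\int s\rho^2\chi^2|\nabla\xi|^2=2\int\chi^2d\Sigma+2\int\rho^2\chi\langle\nabla\chi,\nabla s\rangle .$$
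Use $|\nabla s|\le2|\nabla\xi|$, Young's inequality and $\psi=s\chi$ to obtain
$$\|u\|^2\lesssim\int k^2|\nabla\chi|^2+\int\chi^2d\Sigma .$$
Thus $\|k\|\lesssim1$. By (11) and (12), $\|u\|^2\lesssim Q(u)$ for every $u$ as in Step 1.

*Step 3.* Write $v=\mu k+v_0$ with $\int v_0Lk=0$. Since $\int vLk=\int k$, we have $0<\mu\lesssim\int\rho$. Moreover $Q(v_0)=-\int v+\mu^2\int kLk$. Step 2 now gives (9).

*Step 4.* Let $G(t)=\operatorname{arsinh}(t/\varepsilon)$. On $[-1,1]$ we have $|G|\lesssim\log(1/\varepsilon)$ and $G'(t)\ge1/(|t|+\varepsilon)$. Multiply the equation for $\xi_1$ in (8) by $\psi^2G(\xi_1)$ and integrate:
$$\int\rho^2\psi^2G'(\xi_1)|\nabla\xi_1|^2=\int\rho^2G(\xi_1)\big(\xi_1\psi^2|\nabla\xi|^2-2\psi\langle\nabla\psi,\nabla\xi_1\rangle\big).$$
This gives (10). ∎

## 4. Comparison regions

Laplace's method gives $P^2\sim\pi e^{1/H}/(4H)$ as $H\to0$.

**Lemma 6.** *For $H,b>0$ and every positive absolutely continuous function $g$ on $[-b,b]$,*
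$$g(b)+g(-b)+\int_{-b}^b\Big(\sqrt{1+g'^2}-2H\log g\Big)dy\ \ge\ 4Hb\Big(1-\log\frac bP\Big), \tag{13}$$
*and equality is attained. Moreover, for all $\mathcal V>0$,*
$$I(\mathcal V)-2H\mathcal V\le8eHP^2 . \tag{14}$$

*Proof.* Let $\lambda=1/(2H)$. Define $g_b(y)$ parametrically, for $|\theta|\le\pi/2$, by
$$g_b=\frac bPe^{\lambda\cos\theta},\qquad y=\frac{b\lambda}P\int_0^\theta e^{\lambda\cos t}\cos t\,dt .$$
Then $g_b'=-\tan\theta$ and $d(\sin\theta)/dy=2H/g_b$. Use $\sqrt{1+g'^2}\ge\cos\theta-g'\sin\theta$ and integrate by parts. The left side of (13) is at least
$$\int_{-b}^b\Big(\cos\theta+2H\Big(\frac g{g_b}-\log g\Big)\Big)dy\ \ge\ \int_{-b}^b\big(\cos\theta+2H(1-\log g_b)\big)dy .$$
The last integral is the right side of (13). Equality holds for $g=g_b$.

Now consider the region
$$\{|x|\le b,\ |y|\le b,\ -\log g_b(x)\le z\le\log g_b(y)\}.$$
Its volume takes every positive value as $b$ varies, and is at least $4b\int_{-b}^b\log g_b$. A graph $z=Z(x,y)$ has area element
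$$\sqrt{1+e^{-2Z}Z_x^2+e^{2Z}Z_y^2}\;dx\,dy. \tag{15}$$
So the top and the bottom each have area at most $2b\int_{-b}^b\sqrt{1+g_b'^2}$. Each of the four vertical walls has area at most $2b\,g_b(b)$. Therefore
$$\text{area}-2H\cdot\text{volume}\le16Hb^2\Big(1-\log\frac bP\Big)\le8eHP^2 .\qquad∎$$

Put $\Phi(H)=e^{-1/H}F(H)$. By (14) there is an absolute constant $C_0$ such that
$$\Phi(H)\le C_0\quad\text{whenever $H\le\tfrac14$ and $\Omega_H$ is isoperimetric.} \tag{16}$$

## 5. Small mean curvature

Put $\Lambda=e^{1/H}$ and $\ell=\zeta_0/H=2h-1/H>0$.

**Lemma 7.** *For every $H\le\frac14$,*
$$a\gtrsim H^{-1/2}e^h,\qquad \sqrt{FA}\gtrsim(1+\ell)\,a\,e^{-h}\Lambda,\qquad 1+\ell\lesssim\Phi^2 . \tag{17}$$

*Proof.* On the part $-h<z<-h+1$ of the meridian, Lemma 4 gives $0<1+n<2H$. By (6), $X'\ge e^{h-1}/(4\sqrt H)$ there. This proves the first estimate.

Let $z_*=h-\ell-1=-h+1/H-1$. By (7) and $X\le a$, we have $\int_{z_*}^hX\,dz\ge a$. By (6), $X$ is a concave function of $e^{-z}$. It vanishes at $z=h$, so $X/(e^{-z}-e^{-h})$ is nondecreasing in $z$. Apply Chebyshev's integral inequality to this function and to $e^z$, with the measure $(e^{-z}-e^{-h})dz$:
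$$\int_{z_*}^hXe^zdz\ \ge\ a\,\frac{\int_{z_*}^h(1-e^{z-h})dz}{\int_{z_*}^h(e^{-z}-e^{-h})dz}\ \ge\ a(\ell+e^{-\ell-1})e^{z_*}\ \gtrsim\ (1+\ell)\,a\,e^{-h}\Lambda .$$
Projecting along $\partial_y$ and using (2) gives $4\int_{-h}^hXe^zdz=\int|N_2|\le\sqrt{FA}$. This proves the second estimate.

The first two estimates give $FA\gtrsim(1+\ell)^2\Lambda^2/H$. By (2), $FA\le(3+2h)F^2\le2(1+\ell)F^2/H$. The third estimate follows. ∎

In the next two statements we fix $M>0$. The constants, and the meaning of "small", may depend on $M$.

**Lemma 8.** *If $H$ is small and $\Phi(H)\le M$, then*
$$\zeta_0\asymp H,\quad h=\frac1{2H}+O(1),\quad a^2\asymp A\asymp\frac\Lambda H,\quad V\asymp\frac\Lambda{H^2},\quad\kappa\gtrsim Ha .$$

*Proof.* By (17), $\ell\lesssim1$ and $F\asymp\Lambda$. By (2), $A\lesssim\Lambda/H$ and $\zeta_0\ge F/A\gtrsim H$. The first two estimates in (17) then give $a^2\asymp A\asymp\Lambda/H$. Since $A/2\le2HV\le A$, the estimate for $V$ follows.

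It remains to bound $\kappa$. On the meridian, define $z_1,z_2$ by $n(z_1)=0$ and $n(z_2)=1-H^2$. From $|\zeta|\le H\ell$ we get $|z_1|\le\ell/2$ and $h-z_2\le\ell+1$. On $[z_1,z_2]$, (6) gives $|X'|\le e^{-z}/H$. Hence $X(z_2)\ge a-e^{\ell/2}/H\ge a/2$, and
$$\int_{z_2}^h|X+X'|\,dz\ \ge\ e^{-h}\Big|\int_{z_2}^h(e^zX)'dz\Big|=e^{z_2-h}X(z_2)\gtrsim a .$$
On the other hand $z_2>0$, so
$$\int_{z_2}^h|X+X'|\,n'\,dz\le aH^2+\int_0^1\frac{n\,dn}{\sqrt{1-n^2}}=aH^2+1=o(Ha).$$
The second inequality in (7) now gives $\kappa\gtrsim Ha$. ∎

**Proposition 9.** *If $H$ is small and $\Phi(H)\le M$, then*
$$V'(H)=-\frac{V(H)}{H^2}\big(1+O(H^{1/4})\big)<0 .$$

*Proof.* We estimate the right side of (4). Put $\alpha=h+z$ and $v=\rho\psi$. Then
$$v\nabla f_1-f_1\nabla v=\sqrt{\zeta_0}\,\rho^2\psi\nabla\xi_1-\rho f_1\nabla\psi,\qquad|\nabla x|\le e^{-z}.$$
Take $\varepsilon=e^{-5h}$. Cauchy–Schwarz and (10) give
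$$\Big|(2h+3)V-2H\int v\Big|\lesssim(T_1+hT_2)^{1/2}\,\|v\|, \tag{18}$$
where
$$T_1=\int\alpha^2e^{-2z}f_1^2,\qquad T_2=\int\alpha^2e^{-2z}\zeta_0\rho^2(|\xi_1|+\varepsilon).$$

Since $|f_1|\,dA=|dy\wedge dz|$ and $|f_2|\,dA=|dx\wedge dz|$, the bigraph property gives
$$\int G(z)|f_i|\le4a\int_{-h}^hG(z)\,dz\qquad(G\ge0,\ i=1,2). \tag{19}$$
Also $|f_3|\le1+a(|f_1|+|f_2|)$, and $\zeta_0/\kappa\lesssim1/a$ by Lemma 8. Hence
$$\sqrt{\zeta_0}\,\rho\lesssim|f_1|+|f_2|+1/a\lesssim e^h . \tag{20}$$
Using $\sqrt{\zeta_0}\,\rho|\xi_1|=|f_1|\le e^z$, and then (19), we obtain
$$\begin{aligned}T_1+T_2&\lesssim\int\alpha^2e^{-z}(|f_1|+|f_2|)+\frac1a\int\alpha^2e^{-2z}|f_1|+\varepsilon h^2e^{4h}A\\&\lesssim ae^h+e^{2h}+h^3e^h\ \lesssim\ H^{-1/2}\Lambda .\end{aligned}$$
No power of $h$ is lost in the first two terms, because $\alpha$ vanishes where $e^{-z}$ is largest. Similarly, (19) and (20) give
$$\int\rho\lesssim H^{-1/2}(ah+A/a)\lesssim H^{-2}\Lambda^{1/2}.$$

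Let $m=\int v$. By (9) and (18),
$$|(2h+3)V-2Hm|\lesssim H^{-11/4}\Lambda+H^{-3/4}\Lambda^{1/2}\sqrt{\max(0,-m)} . \tag{21}$$
If $m\le0$, Young's inequality absorbs the last term into $2H|m|$, at the cost of $O(H^{-5/2}\Lambda)$. This leaves $(2h+3)V\lesssim H^{-11/4}\Lambda$. For small $H$ that contradicts $(2h+3)V\asymp H^{-3}\Lambda$.

So $m>0$, and (21) gives $2Hm=(V/H)(1+O(H^{1/4}))$. The result follows from $V'=-2m$. ∎

We can now remove the hypothesis on $\Phi$.

**Proposition 10.** *There is $H_0>0$ such that no gap meets $(0,H_0]$, and the conclusions of Lemma 8 and Proposition 9 hold on $(0,H_0]$ with absolute constants.*

*Proof.* Let $t=1/H\ge4$. By (1) and (2),
$$\frac{dF}{dt}=2H^2V\le H(2+2h)F=\Big(1+\frac{2+\ell}t\Big)F .$$
With (17), this gives $d\log\Phi/dt\lesssim\Phi^2/t$. So, for an absolute constant $C$,
$$\frac d{dt}\Phi^{-2}\ge-\frac Ct . \tag{22}$$

Suppose that $[H_-,H_+]$ is a gap with $H_+$ small, and put $t_\pm=1/H_\pm$. By (16) and Lemma 8, the common volume is comparable to both $t_+^2e^{t_+}$ and $t_-^2e^{t_-}$. Hence $t_--t_+=O(1)$. Integrating (22) from $t_+$ gives
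$$\Phi^{-2}\ge C_0^{-2}-C\log(t_-/t_+)\ge(2C_0)^{-2}$$
throughout the gap. Proposition 9 with $M=2C_0$ gives $V'<0$ on the gap. This contradicts $V(H_-)=V(H_+)$.

So there is $H_1>0$ such that every gap has $H_+\ge H_1$. The volumes $V(H_+)$ are then bounded, by continuity and the area bound (23) below. On the other hand, (16) and Lemma 8 show that $V(H_-)$ would tend to infinity if $H_-\to0$. Hence no gap meets some interval $(0,H_0]$.

By Lemma 1 and (16), $\Phi\le C_0$ on this interval. After decreasing $H_0$, Lemma 8 and Proposition 9 apply there. ∎

## 6. Mean curvature at least 5

**Proposition 11.** *We have $V'(H)<0$ for $H\ge4.8$, and no gap meets $[5,\infty)$.*

*Proof.* The Gauss curvature of $S$ is $K_S=\det B+2n^2-1\le H^2+1$, and $q=4H^2-2+2n^2-2K_S$.

Following Hersch [He], choose a conformal diffeomorphism $S\to\mathbb S^2$ whose coordinates are orthogonal to the first eigenfunction of $L$. Since the index is one, summing $Q$ over these coordinates gives $\int q\le8\pi$. Gauss–Bonnet now yields, for $H^2>\frac12$,
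$$\frac{4\pi}{H^2+1}\le A\le\frac{4\pi}{H^2-\frac12}. \tag{23}$$

Next write the metric of $S$ as $e^{2w}$ times the round metric of $\mathbb S^2$, normalized by $\int p\,dA(p)=0$. This normalization is unique up to $O(3)$ and depends continuously on the metric [DE]. So $\Gamma$ acts on $\mathbb S^2$ by orthogonal maps. It fixes no nonzero vector, since it fixes no point of $S$.

The number $\Theta=(H^2+1)\max e^{2w}$ is continuous in $H$. It tends to $1$ as $H\to\infty$. Indeed, after rescaling by $H$ the spheres have bounded area and second fundamental form. They subconverge smoothly to a constant mean curvature sphere in Euclidean space, which is the unit sphere by Hopf's theorem.

Let $d\nu$ be the round probability measure and $\bar w=\int w\,d\nu$. We have $-\Delta_{\mathbb S^2}w=K_Se^{2w}-1$. Averaging Green's formula over $\Gamma$ gives
$$w(p)-\bar w=\int\mathcal G(p,\cdot)\,(K_Se^{2w}-1)\,d\nu,\qquad\mathcal G(p,p')=-\frac18\sum_{\gamma\in\Gamma}\log(1-p\cdot\gamma p').$$
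Since $\sum_\gamma\gamma p'=0$, Jensen's inequality gives $\mathcal G\ge0$. Also $\int\mathcal G(p,\cdot)\,d\nu=1-\log2$ and $2\bar w\le\log(A/4\pi)$. So, for $H\ge4.8$,
$$\log\Theta-2(1-\log2)(\Theta-1)\le\log\frac{H^2+1}{H^2-\frac12}<0.067 .$$
At $\Theta=5/4$ the left side exceeds $0.069$. By continuity, $\Theta<5/4$ for all $H\ge4.8$.

A $\Gamma$-invariant function has no spherical harmonics of degree one. Hence, if $u\ne0$ is invariant and $\int u=0$,
$$\int|\nabla u|^2\ge\frac{6(H^2+1)}\Theta\int u^2>4.8(H^2+1)\int u^2 .$$
For $H\ge4.8$ we have $4.8(H^2+1)>4H^2+4H+2>q$, so $Q(u)>0$.

Suppose that $\int v\le0$. Let $\varphi_1>0$ be the first eigenfunction of $L$, which is invariant. Choose $c\ge0$ so that $u=v+c\varphi_1$ has mean zero. Then $Lu>0$, so $u\ne0$. But $Q(u)=\int v+c^2Q(\varphi_1)\le0$, a contradiction. Thus $V'<0$ on $[4.8,\infty)$.

Every gap therefore has $H_-<4.8$. Its two spheres have equal area, so (23) gives $H_+^2\le H_-^2+\frac32<25$. ∎

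## 7. Proof of Theorem A

The first assertion follows from Lemma 1 and Propositions 10 and 11.

The function $V$ is real analytic on $(0,\infty)$, and $V'<0$ outside a compact interval. So finitely many critical points divide $(0,\infty)$ into intervals on which $V$ is strictly monotone. On the $i$-th interval, endpoints included, write the mean curvature and the area as functions $H_i(\mathcal V)$ and $A_i(\mathcal V)$. By (1), $A_i'=2H_i$ in the interior.

For $i\ne j$, the difference $A_i-A_j$ is therefore strictly monotone on its domain, which is an interval. So it has at most one zero. A volume with two different isoperimetric regions must be one of these finitely many zeros. ∎

## 8. Proof of Theorem B

For $H\le H_0$, Lemma 1 and (14) give
$$F(H)=\max_{\mathcal V}\big(I(\mathcal V)-2H\mathcal V\big)\le8eHP^2 .$$
For the lower bound we test this maximum with a second sphere $\hat S=S_{\hat H}$, where $\hat H$ is small. Hats denote its associated quantities.

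By Proposition 10, we can fix a constant $z_0$ larger than $\hat\ell/2$ for all small $\hat H$. On $\hat S$ we have $|n-2\hat Hz|\le\hat H\hat\ell$. So $n>0$ for $z\ge z_0$, and $|n|\le\frac12$ for $|z|\le z_0$. On this band $|n|\le|N_1|+|N_2|$. By (19), the vertical projection of the band has Euclidean area $O(\hat a)$. Hence any two horizontal slices of $\Omega_{\hat H}$ with $|z|\le z_0$ differ by a set of area $O(\hat a)$.

Let $U=\{|y|<b(x)\}$ be the slice at height $z_0$. The slice at height $-z_0$ is its reflection $U^*$ in the diagonal, so $|U\triangle U^*|=O(\hat a)$. Above height $z_0$, the surface is a graph $z=\log g(x,y)$ over $U$, with $g=e^{z_0}$ on $\partial U$. By symmetry and (15),
$$\hat A\ge2\int_U\sqrt{1+g_y^2},\qquad\hat V=2\int_U\log g+O(\hat a).$$
In particular $\hat V\le2\hat h|U|+O(\hat a)$, so Lemma 8 gives $|U|\asymp\hat a^2$. Applying (13) for each $x$ gives
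$$\hat A-2H\hat V\ge4H|U|(1+\log2P)-4H\int_U\log2b(x)-O(\hat a). \tag{24}$$

Let $U'=U\cap U^*$. Since $\iint4b(x)b(y)\,dx\,dy=|U|^2$, Jensen's inequality gives
$$\begin{aligned}2\int_U\log2b(x)&\le\int_{U'}\log\big(4b(x)b(y)\big)+O(\hat a\log\hat a)\\&\le|U'|\log\frac{|U|^2}{|U'|}+O(\hat a\log\hat a)\ \le\ |U|\log|U|+O(\hat a\log\hat a).\end{aligned}$$
Since $\Omega_{\hat H}$ is isoperimetric, (24) becomes
$$F(H)\ge2H|U|\Big(2+\log\frac{4P^2}{|U|}\Big)-O(\hat a+H\hat a\log\hat a).$$

The area $|U|$ is continuous in $\hat H$ and tends to infinity as $\hat H\to0$. For small $H$ we may therefore choose $\hat H$ with $|U|=4eP^2$. Then $\hat a\asymp P$ and $H\log\hat a=O(1)$. This gives $F(H)\ge8eHP^2-O(P)$, which proves the first formula. In particular $F\sim2\pi e^{1+1/H}$.

By (1) and Propositions 9 and 10, $(2H^2V)'/F'\to1$ as $H\to0$. L'Hôpital's rule gives $2H^2V\sim F$, which is the formula for $V$.

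Finally, $A=2HV+F=2HV(1+H+o(H))$. Thus
$$\frac{2V}A=\frac1H-1+o(1),\qquad\frac1H=\log V-2\log\log V-\log\pi-1+o(1).$$
Every large volume is $V(H)$ for some small $H$, and then $I(V(H))=A(H)$. This proves the formula for $I$. ∎

## References

[BdC] J. L. Barbosa, M. do Carmo, *Stability of hypersurfaces with constant mean curvature*, Math. Z. 185 (1984).

[DM] B. Daniel, P. Mira, *Existence and uniqueness of constant mean curvature spheres in Sol₃*, J. Reine Angew. Math. 685 (2013); arXiv:0812.3059.

[DE] A. Douady, C. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986).

[EM] J. M. Espinar, P. Mira, *The isoperimetric problem in the Riemannian Heisenberg 3-space*, arXiv:2611.08309.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris 270 (1970).

[Ko] M. Koiso, *Deformation and stability of surfaces with constant mean curvature*, Tohoku Math. J. 54 (2002).

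[KM1] A. Kolesnikov, E. Milman, *Poincaré and Brunn–Minkowski inequalities on the boundary of weighted Riemannian manifolds*, Amer. J. Math. 140 (2018).

[KM2] A. Kolesnikov, E. Milman, *Local $L^p$-Brunn–Minkowski inequalities for $p<1$*, Mem. Amer. Math. Soc. 277 (2022).

[Me] W. H. Meeks III, *Constant mean curvature spheres in Sol₃*, Amer. J. Math. 135 (2013).

[MMPR1] W. H. Meeks III, P. Mira, J. Pérez, A. Ros, *Isoperimetric domains of large volume in homogeneous three-manifolds*, Adv. Math. 264 (2014); arXiv:1303.4222.

[MMPR2] W. H. Meeks III, P. Mira, J. Pérez, A. Ros, *Constant mean curvature spheres in homogeneous three-manifolds*, Invent. Math. 224 (2021); arXiv:1706.09394.

[Na] S. Nardulli, *The isoperimetric profile of a smooth Riemannian manifold for small volumes*, Ann. Global Anal. Geom. 36 (2009).

[Pi] C. Pittet, *The isoperimetric profile of homogeneous Riemannian manifolds*, J. Differential Geom. 54 (2000).
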